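\documentclass[12pt]{article}
\usepackage{a4,times,amsmath,amssymb,amsthm}
\newtheorem{thm}{\sc Theorem}
\newtheorem{lemma}[thm]{\sc Lemma}
\newtheorem{prop}[thm]{\sc Proposition}
\newtheorem{cor}[thm]{\sc Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{\sc Example}
\newtheorem{rmk}[thm]{\sc Remark}
\newcommand{\cC}{\mathcal C}\newcommand{\cF}{\mathcal F}\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}\newcommand{\cL}{\mathcal L}\newcommand{\cM}{\mathcal M}
\newcommand{\re}{{\rm Re}\,}\newcommand{\im}{{\rm Im}\,}\newcommand{\lle}{\preccurlyeq}

\begin{document}

\begin{center}
{\LARGE Double zeros and effective zero-free regions\\[2pt] for Rankin-Selberg $L$-functions}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent We prove an effective lower bound on the line $\re s=1$, and a zero-free region of the same strength, for every entire Rankin-Selberg $L$-function on ${\rm GL}_n\times{\rm GL}_{n'}$, uniformly in both representations. The exponent of the product of the analytic conductors is $\frac45(n+n')$, where Brumley's method gives $2(n+n'-1)$. The gain comes from the double zeros which $L(s,\Pi\times\Pi)$ has whenever the isobaric representation $\Pi$ is not cuspidal.
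\end{abstract}

\bigskip

Let $F$ be a number field of degree $g$. Let $\pi$ and $\pi'$ be unitary cuspidal representations of ${\rm GL}_n$ and ${\rm GL}_{n'}$ over $F$, with central characters trivial on the diagonally embedded positive reals, and suppose $\pi'\ne\tilde\pi$. Shahidi [Sh] showed that $L(s,\pi\times\pi')$ does not vanish on $\re s=1$. Brumley [Br], [La, Appendix] made this quantitative, with a bound polynomial in the height and in the analytic conductors. At $s=1$, in the form recorded in [Th, \S1.2], it reads
\begin{equation}\label{old}
|L(1,\pi\times\pi')|\gg_\epsilon(\cC(\pi)\cC(\pi'))^{-2(n+n'-1)-\epsilon}.
\end{equation}

More is known under restrictions. If one representation is self-dual, there is a zero-free region of logarithmic width apart from a possible real zero [Hu]. Zhang [Zh] studied the $t$-aspect for a fixed pair, and Harcos and Thorner [H-T] proved a bound of Siegel's type for the character twists of a fixed pair. Thorner [Th] has recently replaced the exponent in (\ref{old}) by $-\epsilon$, with a constant that is ineffective and depends on $\pi'$. When both representations are arbitrary and allowed to vary, or when an effective constant is required without exceptions, we know of no improvement of (\ref{old}) in the literature. Our main result is the following.

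\bigskip

{\sc Theorem \ref{main}.} {\it For every $\epsilon>0$ and $t\in\mathbb R$,
\[
|L(1+it,\pi\times\pi')|\gg(\cC(\pi)\cC(\pi'))^{-\frac45(n+n')-\epsilon}\,(1+|t|)^{-\frac56nn'g-\epsilon}.
\]
The implied constant is effective and depends only on $n$, $n'$, $F$ and $\epsilon$.}

\bigskip

No self-duality, temperedness or functoriality is assumed. Corollary \ref{zfr} gives the corresponding zero-free region.

As in [Br], we bound from below the polar part of $L(s,\Pi\times\widetilde\Pi)$ for an isobaric representation $\Pi$ of ${\rm GL}_d$, where $d=n+n'$. Theorem \ref{polar} shows that the reciprocal of the polar part is at most about
\[
\max\big(\cC(\Pi\times\widetilde\Pi)^{2/5},\ \cC(\Pi\times\Pi)^{1/3}\big).
\]
The comparison with [Br, Theorem 3] needs a comment, since the exponent printed there is $\frac12(1-1/d)$. Its proof uses the convexity exponent, of slope $-1/2$, on lines far to the left of the critical strip, where the correct slope is $-1$. The exponent that the argument delivers is $1-1/d$, in agreement with (\ref{old}). The printed exponent would replace $2(n+n'-1)$ by $n+n'-1$, and Theorem \ref{main} improves even on this when $n+n'\ge6$. That range contains every pair of ranks for which $\pi\times\pi'$ is not known to be automorphic.

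The proof uses a second $L$-function. For $\Pi=\pi_1\boxplus\pi_2$,
\[
L(s,\Pi\times\Pi)=L(s,\pi_1\times\pi_1)\,L(s,\pi_2\times\pi_2)\,L(s,\pi_1\times\pi_2)^2,
\]
and the coefficients of this series are majorized by those of $L(s,\Pi\times\widetilde\Pi)$. A small polar part forces the latter to be small in two separate ranges. At a suitable height, $L(s,\Pi\times\Pi)$ has an approximate functional equation involving only those ranges. Nearly all of its zeros at that height are then sign changes on the critical line, which the squared factor forbids.

The link between a small value of $L(1,\chi)$ and regularly spaced simple zeros is due to Montgomery and Weinberger [Mo-We] and to Conrey and Iwaniec [C-I1], [C-I2]. The use of a multiple zero to obtain an effective bound is Goldfeld's [Go]. We also use Iwaniec's device of comparing a Dirichlet series with its square [Iw] (see also [Molt]), and we treat non-tempered archimedean components through trivial zeros, following Luo, Rudnick and Sarnak [L-R-S].

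One expects Theorem \ref{main} to hold with both exponents equal to $-\epsilon$. We have not been able to prove this. Remark \ref{limits} says where the method stops.

\section{\rm Background on $L$-functions}

Until Section \ref{final}, cuspidal representations are unitary but not otherwise normalized, and have rank at most $d$. All implied constants are effective and may depend on $d$ and $F$.

\medskip

{\it Functional equation.} Let $L(s)$ be a product of at most $d^2$ Rankin-Selberg $L$-functions, without archimedean factors. We use the following facts from [J-PS-S], [Sh] and [M-W]. The factor $L(s,\pi_1\times\pi_2)$ is entire unless $\pi_2\simeq\tilde\pi_1\otimes|\det|^{i\tau}$ for a real $\tau$, in which case its only pole is a simple one at $1-i\tau$. The function $L$ has polynomial growth in vertical strips. Its completion
\[
\Lambda(s)=q^{s/2}L(s)\prod_{j=1}^D\Gamma_{\mathbb R}(s+\mu_j)
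\]
is holomorphic in $0<\re s<1$. Here $q$ includes the discriminant, and $\Gamma_{\mathbb C}(s)$ is written as $\Gamma_{\mathbb R}(s)\Gamma_{\mathbb R}(s+1)$. For some $W$ of modulus one,
\[
L(s)=\gamma_L(s)\overline{L(1-\bar s)},\qquad
\gamma_L(s)=Wq^{1/2-s}\prod_{j=1}^D\frac{\Gamma_{\mathbb R}(1-s+\bar\mu_j)}{\Gamma_{\mathbb R}(s+\mu_j)}.
\]
By [L-R-S] and [M-S], we have $\re\mu_j\ge-1+2/(d^2+1)$, and the local parameters at a prime $\mathfrak p$ have modulus at most ${\rm N}\mathfrak p$.

The analytic conductor is $\cC(L;t)=q\prod_j(3+|\mu_j+it|)$, and $\cC(L)=\cC(L;0)$. We define $\cC(\pi)$ in the same way from $L(s,\pi)$. For real $t$ and $v$,
\begin{equation}\label{shift}
\cC(L;t+v)\le\cC(L;t)(1+|v|)^D .
\end{equation}
If $|\re s|\le R$ and $s$ is at distance at least $\delta\in(0,1]$ from the points $1+\bar\mu_j+2m$, $m\ge0$, then Stirling's formula gives
\begin{equation}\label{stirling}
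\gamma_L(s)\ll_R\delta^{-D}\,\cC(L;\im s)^{1/2-\re s}.
\end{equation}

\medskip

{\it The critical line.} We call the numbers $-\im\mu_j$ and the ordinates of the poles of $L$ its {\it singular ordinates}. Let $I$ be an interval at distance at least $1$ from them. On $I$ write $\gamma_L(\frac12+it)=e^{-2i\vartheta_L(t)}$ with $\vartheta_L$ real and smooth. Then $Z_L(t)=e^{i\vartheta_L(t)}L(\frac12+it)$ is real, and
\begin{equation}\label{theta}
\vartheta_L'(t)=\tfrac12\log\cC(L;t)+O(1).
\end{equation}
The argument principle, applied as in [I-K, \S5.3], gives
\begin{equation}\label{count}
\#\{t\in I:Z_L(t)=0\}\le\frac1{2\pi}\int_I\log\cC(L;t)\,dt+O\Big(|I|+\max_{t\in I}\log\cC(L;t)\Big).
\end{equation}

\medskip

{\it Upper bounds.} For $\pi_1,\pi_2$ of ranks $n_1,n_2$, [B-H] and [Hu, Lemma A.2] give
\begin{equation}\label{BH}
\cC(\pi_1\times\pi_2;t)\ll\cC(\pi_1)^{n_2}\cC(\pi_2)^{n_1}(1+|t|)^{n_1n_2g}.
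\end{equation}
Let $f(s)$ be $L(s,\pi_1\times\pi_2)$ if this function is entire, or $(s-1)L(s,\pi_1\times\pi_2)$ if $\pi_2=\tilde\pi_1$. The convexity bound that follows from [Li] (see [H-T, Lemma 3.2]) gives, for $0<\kappa\le1/2$,
\begin{equation}\label{Li}
|f(s)|+|f'(s)|\ll_\kappa\cC(\pi_1\times\pi_2)^\kappa\qquad(|s-1|\le\kappa).
\end{equation}

\medskip

{\it Isobaric sums.} Let $\Pi=\pi_1\boxplus\cdots\boxplus\pi_\ell$ be a sum of unitary cuspidal representations, of total rank $d$. Collecting ideals of equal norm, write
\[
\cF(s)=L(s,\Pi\times\widetilde\Pi)=\sum_{k\ge1}b(k)k^{-s},\qquad
\cG(s)=L(s,\Pi\times\Pi)=\sum_{k\ge1}a(k)k^{-s}.
\]
Both have degree $D=d^2g$, and $D$ keeps this value from now on. We have
\begin{equation}\label{square}
\cG=\cG_0\,\cG_1^2,\qquad\cG_0(s)=\prod_iL(s,\pi_i\times\pi_i),\qquad\cG_1(s)=\prod_{i<j}L(s,\pi_i\times\pi_j).
\end{equation}

\begin{lemma}\label{coeff}
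{\rm(i)} We have $b(1)=1$ and $|a(k)|\le b(k)\ll k^{3/2}$.

{\rm(ii)} For every $\kappa>0$, $\ \sum_{lm=k}b(l)b(m)\ll_\kappa k^\kappa b(k)$.

{\rm(iii)} The parameters $\mu_j$ of $\cF$ include the real numbers $0$ and $\min_j\re\mu_j$.
\end{lemma}

\begin{proof}
We first recall the shape of the local factors of $\cF$ (compare [R-S, Appendix]). Write the Langlands parameter of $\Pi_{\mathfrak p}$ as $\bigoplus_j\rho_j|\cdot|^{s_j}\otimes{\rm Sp}(m_j)$. Here the $\rho_j$ are irreducible and unitary, and are chosen equal whenever they are unramified twists of each other. Since $\widetilde\Pi_{\mathfrak p}\simeq\overline\Pi_{\mathfrak p}$, the dual parameter is $\bigoplus_j\rho_j^\vee|\cdot|^{\bar s_j}\otimes{\rm Sp}(m_j)$. By the Clebsch-Gordan formula, the factor of $\cF$ at $\mathfrak p$ is a product of at most $d$ series
\begin{equation}\label{cauchy}
\prod_{i,j}(1-w_i\overline{w_j}X^e)^{-1}=\sum_\lambda|s_\lambda(w)|^2X^{e|\lambda|},\qquad X={\rm N}\mathfrak p^{-s},
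\end{equation}
the equality being Cauchy's identity for the Schur polynomials $s_\lambda$. There is one such series for each $\rho$ and each $\nu\ge1$. Its indices are the $j$ with $\rho_j=\rho$ and $m_j\ge\nu$, the integer $e$ is the number of unramified self-twists of $\rho$, and $w_j={\rm N}\mathfrak p^{-e(s_j+(m_j-\nu)/2)}$.

(i) The logarithm of (\ref{cauchy}) has non-negative coefficients. Apply this fact to $(\Pi\otimes|\det|^{i\tau})\boxplus\widetilde\Pi$. If $c_\cF$ and $c_\cG$ are the coefficients of $\log\cF$ and $\log\cG$ at $\mathfrak p^m$, we get $c_\cF+\re(c_\cG{\rm N}\mathfrak p^{-im\tau})\ge0$ for all real $\tau$. Hence $|c_\cG|\le c_\cF$, and exponentiation gives $|a(k)|\le b(k)$. The upper bound for $b(k)$ follows from the bound on the local parameters.

(ii) Say that a power series $f$ with non-negative coefficients has property $P(h)$ if, for each $m$, the coefficient of $X^m$ in $f^2$ is at most $(m+1)^h$ times that in $f$. If $f_1$ has $P(h_1)$ and $f_2$ has $P(h_2)$, then $f_1f_2$ has $P(h_1+h_2)$.

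Suppose $|\lambda|+|\lambda'|=m$. By Weyl's formula, the tensor product of the two corresponding representations has dimension at most $(m+1)^{d^2}$. So $s_\lambda s_{\lambda'}$ is a sum of at most that many Schur polynomials of degree $m$. There are at most $(m+1)^{2d}$ pairs $\lambda,\lambda'$, and therefore (\ref{cauchy}) has $P(2d^2+2d)$. The coefficient of $\cF^2$ at an ideal is thus at most that of $\cF$ times a fixed power of the divisor function.

(iii) At an archimedean place, write the parameter of $\Pi_v$ as $\phi=\bigoplus_j\rho_j|\cdot|^{s_j}$ with $\rho_j$ irreducible and unitary and $s_j$ real. As before, $\phi^\vee=\bigoplus_j\rho_j^\vee|\cdot|^{s_j}$. The representation $\phi\otimes\phi^\vee$ contains the trivial character and each $|\cdot|^{2s_j}$. All the $\mu$ that it contributes satisfy $\re\mu\ge2\min_js_j$.
\end{proof}

\section{\rm Consequences of a small polar part}\label{small}

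In this section and the next we assume that $\cF$ has no pole other than $s=1$, and we write its polar part as $\sum_{j=1}^{\ell^2}r_{-j}(s-1)^{-j}$. Fix $0<\epsilon<1/10$ and suppose that, for a large number $Y$,
\begin{equation}\label{H}
\cC(\cF)\le Y^{5-3\epsilon},\qquad\cC(\cG)\le Y^{6-2\epsilon},\qquad\sum_j|r_{-j}|\le Y^{-2}.
\end{equation}
We shall see that this is impossible when $\ell\ge2$. Implied constants may now depend on $\epsilon$. We write $M_1\lle M_2$ if $M_1\ll_\kappa Y^\kappa M_2$ for every $\kappa>0$.

In this section the $\mu_j$ and $\gamma=\gamma_\cF$ belong to $\cF$. Put
\[
\sigma_0=\max\big(\tfrac12,\,-\min_j\re\mu_j\big),\qquad\sigma=\sigma_0+\frac1{\log Y},\qquad\beta(k)=b(k)k^{-\sigma}.
\]
Then $\sigma$ is less than $1$ and bounded away from it. If $\sigma_0>1/2$, the gamma factor of $\cF$ has a pole at $\sigma_0$ by Lemma \ref{coeff}(iii), so that $\cF(\sigma_0)=0$. Let
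\[
B(x,y)=\sum_{x\le k\le y}\beta(k),\qquad B(y)=B(1,y),
\]
and note that $B(y)\ge1$ for $y\ge1$. For sets $\mathcal A,\mathcal A'$ of positive integers at most $Y^{10}$, Lemma \ref{coeff}(ii) gives
\begin{equation}\label{mult}
\sum_{k\in\mathcal A}\beta(k)\sum_{k\in\mathcal A'}\beta(k)\lle\sum_{k\in\mathcal A\mathcal A'}\beta(k).
\end{equation}
This inequality bounds short sums by long ones. The functional equation goes the other way.

\begin{lemma}\label{reflect}
Let $1\le x\le Y^4$, let $1\le U\le Y^{\epsilon/D}$, and let $\Phi(s)=U^{-1}e^{(s-\sigma)^2/U^2}$. If $\sigma_0>1/2$, we also allow $U=1$ with $\Phi(s)=e^{(s-\sigma_0)^2}/(s-\sigma_0)$. Then
\begin{equation}\label{refl}
\Big|\frac1{2\pi i}\int_{(3)}\cF(s)\Phi(s)x^{s-\sigma}ds\Big|\lle\frac{x^{1/2}}{UY^2}+x^{1-2\sigma}B(Y^{5-\epsilon}/x)\,J+\frac1Y,
\end{equation}
where
\[
J=\sup_{y>0}\Big|\int_{\mathbb R}\gamma(1-\sigma+it)\Phi(1-\sigma+it)y^{it}dt\Big|\lle Y^{5(\sigma-1/2)}.
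\]
\end{lemma}

\begin{proof}
Move the contour to $\re s=-2$. The only pole crossed is $s=1$, and by (\ref{H}) its residue is covered by the first term. The functional equation turns the new integral into
\[
\sum_kb(k)\,\frac1{2\pi i}\int_{(-2)}\gamma(s)\Phi(s)x^{s-\sigma}k^{s-1}ds.
\]
Each integrand is holomorphic in $\re s<1-\sigma_0$. For $k\le Y^{5-\epsilon}/x$, move to $\re s=1-\sigma$; this gives the second term. For larger $k$, move to $\re s=-R$. Since $\cC(\cF)U^D\le Y^{5-2\epsilon}$, the bounds (\ref{shift}) and (\ref{stirling}) show that the integral is
\[
\ll_RY^{(5-2\epsilon)(R+1/2)}x^{-R}k^{-R-1}\le k^{-3}\,Y^{13-\epsilon(R-2)}.
\]
For large $R$ these terms contribute $O(1/Y)$. The bound on $J$ follows from (\ref{stirling}) with $\delta=1/\log Y$.
\end{proof}

For the first choice of $\Phi$, the left side of (\ref{refl}) equals
\begin{equation}\label{gauss}
\frac1{2\sqrt\pi}\sum_k\beta(k)\exp\big(-\tfrac14U^2\log^2(k/x)\big).
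\end{equation}
For the second it equals $x^{\sigma_0-\sigma}\sum_kb(k)k^{-\sigma_0}V(k/x)$, where
\[
V(y)=\frac1{2\pi i}\int_{(3)}y^{-z}e^{z^2}\frac{dz}z=\frac1{2\sqrt\pi}\int_{\log y}^\infty e^{-v^2/4}dv .
\]

\begin{prop}\label{ranges}
Under {\rm(\ref{H})},
\[
B(Y^2)\lle1,\qquad B(Y^{3-\epsilon},Y^4)\lle1,\qquad Y^{\sigma-1/2}\lle1.
\]
\end{prop}

\begin{proof}
For $x\ge Y^{5/2}$ we have $x^{1-2\sigma}J\lle1$. Take $U=1$ in (\ref{refl}) and (\ref{gauss}), and sum over dyadic intervals. This gives
\begin{equation}\label{R}
B(x,Y^4)\lle B(Y^{5-\epsilon}/x)\qquad(Y^{5/2}\le x\le Y^4).
\end{equation}
In particular $B(Y^4)\lle B(Y^{5/2})$. By (\ref{mult}),
\[
B(Y^{3/2})B(Y^{5/2})\lle B(Y^4)\lle B(Y^{5/2}),
\]
so $B(Y^{3/2})\lle1$. A second use of (\ref{mult}) and (\ref{R}) gives
\[
B(Y^{3/2},Y^2)^2\lle B(Y^3,Y^4)\lle B(Y^2)\lle1+B(Y^{3/2},Y^2).
\]
This proves the first assertion. The second follows from (\ref{R}) with $x=Y^{3-\epsilon}$.

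The third is trivial if $\sigma_0=1/2$. Otherwise use the second $\Phi$ with $x=Y^3$. Every term of the sum is non-negative, and the term $k=1$ is at least $e^{-3}/2$. Hence $1\lle Y^{-1/2}+Y^{-(\sigma-1/2)}$, which suffices since $\sigma<1$.
\end{proof}

Thus $b(k)k^{-1/2}$ has essentially bounded sum over each of two ranges. To save a power of $Y$ in mean square, we show that this sum is not concentrated in short intervals.

\begin{prop}\label{meansq}
Assume {\rm(\ref{H})} and fix $0<\eta\le\epsilon/(4D)$. There are $c=c(D,\eta)>0$ and $T\in[Y^{\eta/4^D},Y^\eta]$ with the following property. Let
\[
\cK=\{k:\ T<k\le Y^2\ \text{ or }\ Y^{3-\epsilon}\le k\le Y^4\}.
\]
For every interval $I$ of length $T$ and all complex numbers $u(k)$ with $|u(k)|\le b(k)$,
\[
\int_I\Big|\sum_{k\in\cK}u(k)k^{-1/2-it}\Big|^2dt\ll_\eta TY^{-c}.
\]
\end{prop}

\begin{proof}
Constants in this proof may depend on $\eta$. The intervals $(T^{1/2},T^2)$ with $T=Y^{\eta/4^i}$, $0\le i\le D$, are disjoint. Choose $T$ so that its interval contains no $|\mu_j|$. Let $\nu$ be the number of $j$ with $|\mu_j|\le T^{1/2}$. By Lemma \ref{coeff}(iii), $\nu\ge1$.

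We claim that $J\lle T^{-1/4}$ when $U=T$. By (\ref{stirling}) and Proposition \ref{ranges}, $|\gamma(1-\sigma+it)|\lle1$ for $|t|\le Y$. So the range $|t|\le T^{3/4}$ contributes $\lle T^{-1/4}$, and the range $|t|\ge T\log Y$ is negligible. In between, for $s=\xi+it$ with $0\le\xi\le1/2$, Stirling's formula gives
\[
(\log\gamma)''(s)=\frac12\sum_j\Big(\frac1{1-s+\bar\mu_j}-\frac1{s+\mu_j}\Big)+O(t^{-2})=\frac{i\nu}t\,(1+o(1)).
\]
Hence the phase of $\gamma(1-\sigma+it)y^{it}$ has second derivative $-(\nu+o(1))/t$. Since $\gamma'/\gamma$ is real on the critical line, we also get $\frac d{dt}\log|\gamma(1-\sigma+it)|\ll1/|t|$. The amplitude $|\gamma|\Phi$ therefore has supremum and total variation $\lle1/T$. Van der Corput's second derivative test bounds this part by $\lle T^{-1/2}$, proving the claim.

For a fixed integer $m\ge1$, let $S_m(x)$ be the sum of $\beta(k)$ over $|\log(k/x)|\le m/T$. By (\ref{refl}) and (\ref{gauss}),
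\begin{equation}\label{short}
S_m(x)\lle T^{-1/4}B(Y^{5-\epsilon}/x)\qquad(1\le x\le Y^4).
\end{equation}
We apply this in three ranges.

If $Y^{3-\epsilon}\le x\le Y^4$, then $S_1(x)\lle T^{-1/4}$ by Proposition \ref{ranges}.

If $Y\le x\le Y^2$, put $B'=B(Y^2,Y^{5-\epsilon}/x^2)$, which may be an empty sum. By (\ref{mult}), (\ref{short}) and Proposition \ref{ranges},
\begin{gather*}
S_m(x)^2\lle S_{2m}(x^2)\lle T^{-1/4}(1+B'),\\
S_m(x)B'\lle B(\tfrac12Y^3,2Y^{4-\epsilon})\lle1.
\end{gather*}
Hence $S_m(x)^3\lle T^{-1/4}(S_m(x)+1)$, and so $S_m(x)\lle T^{-1/12}$.

If $T\le x<Y$, there is an $m\le1+4^D/\eta$ with $Y\le x^m\le Y^2$. Then $S_1(x)^m\lle S_m(x^m)\lle T^{-1/12}$.

Thus $S_1(k)\ll Y^{-2c}$ for all $k\in\cK$, with some $c=c(D,\eta)>0$. Majorize the indicator function of $I$ by a constant multiple of a Fej\'er kernel whose Fourier transform is supported in $[-1/T,1/T]$. By Proposition \ref{ranges}, the integral in the statement is
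\[
\ll T\sum_{\substack{k,l\in\cK\\|\log(k/l)|\le1/T}}\frac{b(k)b(l)}{\sqrt{kl}}\lle T\sum_{k\in\cK}\beta(k)S_1(k)\lle TY^{-2c}.\qedhere
\]
\end{proof}

\section{\rm The polar part of $L(s,\Pi\times\widetilde\Pi)$ for non-cuspidal $\Pi$}

We now suppose that $\ell\ge2$, and keep the assumption (\ref{H}) and the notation $\eta,T,c,\cK$. The number $\eta$ will be small in terms of $\epsilon$, $d$ and $F$, and $Y$ will be large in terms of all of these. The constants in $O(\log T)$, $O(\eta)$ and $O(\sqrt\eta)$ depend only on $d$ and $F$. Put
\[
\cL=(6-\epsilon)\log Y,\qquad A(s)=\sum_{k\le T}a(k)k^{-s}.
\]
Lemma \ref{afe} finds an interval on which $\cG$ is governed by the short polynomial $A$, and Lemma \ref{signs} counts the resulting sign changes.

\begin{lemma}\label{afe}
There is an interval $I$ of length $T$, at distance at least $T$ from the singular ordinates of $\cG$, on which
\begin{equation}\label{conds}
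\log\cC(\cG;t)=\cL+O(\log T),\qquad\log\cC(\cG_0;t)\le\Big(1-\frac\epsilon{3D}\Big)\cL+O(\log T).
\end{equation}
Moreover, for $s=\frac12+it$ with $t\in I$,
\begin{equation}\label{approx}
\cG(s)=A(s)+\gamma_\cG(s)\overline{A(s)}+E(t),\qquad\int_I|E(t)|^2dt\le TY^{-c/2}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\mu$ be an archimedean parameter of $\cG_1$. By (\ref{H}) and continuity, there is a real $t_0$ with $t_0\,\im\mu\ge0$ and $\cC(\cG;t_0)=Y^{6-\epsilon}$. By (\ref{shift}), $(1+|t_0|)^D\ge Y^\epsilon$. Therefore
\[
\cC(\cG_1;t_0)\ge3+|\mu+it_0|\ge Y^{\epsilon/D},\qquad\cC(\cG_0;t_0)\le Y^{6-\epsilon-2\epsilon/D}.
\]
There are $O(1)$ singular ordinates, so we may choose $I$ at distance at least $T$ from them and within $O(T)$ of $t_0$. Then (\ref{conds}) follows from (\ref{shift}). Also, at all heights within $T$ of $I$, the conductor of $\cG$ differs from $Y^{6-\epsilon}$ by a factor $O(T^D)=O(Y^{\epsilon/4})$.

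For $j=2,3,4$ put $x_j=Y^{j-\epsilon/2}$, so that $x_jx_{6-j}=Y^{6-\epsilon}$. Integrate $\cG(s+z)x_j^ze^{z^2}/z$ along $\re z=3$ and move to $\re z=-3$. The poles of $\cG$ have $|\im z|\ge T$ and contribute a negligible amount. We obtain
\begin{equation}\label{threeafe}
\cG(s)=\sum_k\frac{a(k)}{k^s}V(k/x_j)+\gamma_\cG(s)\sum_k\frac{\overline{a(k)}}{k^{1-s}}V_{j,t}(k)+O(1/Y),
\end{equation}
where
\[
V_{j,t}(k)=-\frac1{2\pi i}\int_{(-3)}\frac{\gamma_\cG(s+z)}{\gamma_\cG(s)}(kx_j)^ze^{z^2}\frac{dz}z .
\]
Let $R$ be any fixed positive number. The weight $V(k/x_j)$ is $1+O(Y^{-R})$ for $k\le Y^{j-\epsilon}$, and $O(Y^{-R}k^{-3})$ for $k\ge Y^j$. The same two estimates hold for $V_{6-j,t}(k)$. To see the second, move the contour to the left and use (\ref{stirling}). To see the first, discard the negligible part $|\im z|>T/2$ and move the rest to the right; the only pole crossed is $z=0$.

Add the formulas (\ref{threeafe}) for $j=2$ and $j=4$, and subtract the one for $j=3$. The left side is again $\cG(s)$. Up to negligible errors, the combined weight in each of the two sums is $1$ for $k\le T$, and is $0$ both for $Y^2<k<Y^{3-\epsilon}$ and for $k>Y^4$. So $E(t)$ consists of the terms with $k\in\cK$, together with $O(1/Y)$.

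In the first sum the weight is bounded and independent of $t$, and Proposition \ref{meansq} applies directly. In the second, restrict to $|\im z|\le T/2$ and move to $\re z=-1/\log Y$. There $\gamma_\cG(s+z)\ll1$ and $|(kx_j)^z|\le1$. Apply Proposition \ref{meansq} for each $z$, and then Minkowski's inequality. Altogether $\int_I|E|^2\ll_\eta TY^{-c}\log^2Y$, where we may assume $c\le1$.
\end{proof}

\begin{lemma}\label{signs}
The function $Z_\cG$ changes sign at least $(1-O(\sqrt\eta))\,T\cL/(2\pi)$ times in $I$.
\end{lemma}

\begin{proof}
Write $A(\frac12+it)=|A(\frac12+it)|\,\omega(t)$ and $\vartheta=\vartheta_\cG$. By (\ref{approx}), (\ref{theta}) and (\ref{conds}),
\begin{equation}\label{Z}
Z_\cG=2|A|\,\re(e^{i\vartheta}\omega)+e^{i\vartheta}E,\qquad\vartheta'=\tfrac12\cL(1+O(\eta)).
\end{equation}
We need two properties of $A$. By Lemma \ref{coeff}(i), there is a constant $\sigma_1\ge3$, depending only on $d$ and $F$, such that $|A(s)-1|\le1/2$ for $\re s\ge\sigma_1$.

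First, $\omega$ has total variation $O(\log T)$ on each interval $[t_1,t_1+1]$. Indeed $|A|\le T^{O(1)}$ on the disc of radius $8\sigma_1$ about $\sigma_1+it_1$. By Jensen's formula and [Ti, \S3.9, Lemma $\alpha$], on our segment of the critical line we have $A'/A(s)=\sum_\rho(s-\rho)^{-1}+O(\log T)$, with $O(\log T)$ zeros $\rho$. Each zero contributes at most $\pi$ to the variation.

Second, $|A|$ is rarely small. Put $M=\sum_{k\le T}b(k)k^{-1/2}$. Then $1\le M\lle1$ by Proposition \ref{ranges}. The function $\log(M/|A|)$ is non-negative and superharmonic on $\re s\ge1/2$. Its Poisson integral at $\sigma_1+it_1$ is at most its value there, whence
\[
\int_{t_1}^{t_1+1}\log\frac M{|A(\frac12+it)|}\,dt\ll\log2M=o(\log Y).
\]
So $|A|\ge2Y^{-c/5}$ on $I$ outside a set of measure $o(T)$. By (\ref{approx}), the same is true of the inequality $|E|\le Y^{-c/5}$. Thus $A\ne0$ and $|E|\le|A|/2$ outside a set $\mathcal E\subset I$ of measure $o(T)$.

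Let $K=\lfloor\eta^{-1/2}\rfloor$, and cut $I$ into blocks of length $2\pi K/\cL$, discarding any remainder. Call a block good if $\omega$ has variation at most $1/10$ on it and $\mathcal E$ meets it in measure less than $1/\cL$. The number of other blocks is $O(T\log T)+o(T\cL)$, so they make up a proportion $O(\sqrt\eta)$ of $I$.

On a good block, $\omega$ stays within $1/10$ of a constant $e^{i\alpha}$, while $\vartheta$ increases by at least $\pi(K-1)$. The block therefore contains at least $K-2$ consecutive complete intervals on which $\vartheta+\alpha$ is within $\pi/3$ of a multiple of $\pi$. Each is longer than $1/\cL$, and so contains a point outside $\mathcal E$. At these points $\re(e^{i\vartheta}\omega)$ alternates in sign and has modulus at least $2/5$. By (\ref{Z}), $Z_\cG$ alternates in sign as well. Each good block thus contains at least $K-3$ sign changes, and the lemma follows.
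\end{proof}

\begin{thm}\label{polar}
Let $\Pi=\pi_1\boxplus\cdots\boxplus\pi_\ell$ be a sum of $\ell\ge2$ unitary cuspidal representations, of total rank $d$, such that $L(s,\Pi\times\widetilde\Pi)$ has no pole other than $s=1$. For every $\epsilon>0$,
\[
\sum_{j=1}^{\ell^2}|r_{-j}|\gg\max\big(\cC(\Pi\times\widetilde\Pi)^{2/5},\ \cC(\Pi\times\Pi)^{1/3}\big)^{-1-\epsilon},
\]
with an effective constant depending only on $d$, $F$ and $\epsilon$.
\end{thm}

\begin{proof}
Suppose that (\ref{H}) holds. By (\ref{square}) we have $Z_\cG=\pm Z_{\cG_0}Z_{\cG_1}^2$ on $I$, so every sign change of $Z_\cG$ requires a zero of $Z_{\cG_0}$. Lemma \ref{signs}, (\ref{count}) and (\ref{conds}) then give
\[
1-O(\sqrt\eta)\le1-\frac\epsilon{3D}+O(\eta).
\]
This is false if $\eta$ is small enough in terms of $\epsilon$, $d$ and $F$. Hence (\ref{H}) fails for all $Y\ge Y_0$, where $Y_0=Y_0(d,F,\epsilon)$ is effective. Take
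\[
Y=\max\big(Y_0,\ \cC(\cF)^{1/(5-3\epsilon)},\ \cC(\cG)^{1/(6-2\epsilon)}\big).
\]
The first two inequalities of (\ref{H}) hold, so $\sum_j|r_{-j}|>Y^{-2}$. Renaming $\epsilon$ gives the theorem.
\end{proof}

\section{\rm Lower bounds and zero-free regions for $L(s,\pi\times\pi')$}\label{final}

We return to the normalized representations $\pi,\pi'$ of the introduction, and put
\[
\cM=(\cC(\pi)\cC(\pi'))^{\frac45(n+n')}(1+|t|)^{\frac56nn'g}.
\]

\begin{thm}\label{main}
Suppose $\pi'\ne\tilde\pi$. For every $\epsilon>0$ and $t\in\mathbb R$,
\[
|L(1+it,\pi\times\pi')|\gg\cM^{-1-\epsilon},
\]
with an effective constant depending only on $n$, $n'$, $F$ and $\epsilon$.
\end{thm}

\begin{proof}
We may assume $n\le n'$. Let $(t_1,t_2)=(t/2,t/2)$ if $n'\le2n$, and $(t_1,t_2)=(t,0)$ otherwise. Set $d=n+n'$ and
\[
\Pi=(\pi\otimes|\det|^{it_1})\boxplus(\tilde\pi'\otimes|\det|^{-it_2}).
\]
Then
\[
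\cF(s)=L(s,\pi\times\tilde\pi)\,L(s,\pi'\times\tilde\pi')\,L(s+it,\pi\times\pi')\,L(s-it,\tilde\pi\times\tilde\pi').
\]
The last two factors are entire, so Theorem \ref{polar} applies. By (\ref{BH}),
\[
\cC(\cF)\ll(\cC(\pi)\cC(\pi'))^{2d}(1+|t|)^{2nn'g},\qquad
\cC(\cG)\ll(\cC(\pi)\cC(\pi'))^{2d}(1+|t|)^{hg},
\]
where $h=n^2+n'^2$ if $n'\le2n$, and $h=n^2+2nn'$ otherwise. In both cases $h\le\frac52nn'$. Therefore $|r_{-1}|+|r_{-2}|\gg\cM^{-1-\epsilon/2}$.

The numbers $r_{-2}$ and $r_{-1}$ are the value and the derivative of $(s-1)^2\cF(s)$ at $s=1$. Every term given by Leibniz's rule has $L(1+it,\pi\times\pi')$ or its conjugate as a factor. Bounding the other factors by (\ref{Li}), we get
\[
|r_{-1}|+|r_{-2}|\ll\cM^{\epsilon/2}\,|L(1+it,\pi\times\pi')|.\qedhere
\]
\end{proof}

\begin{cor}\label{zfr}
Suppose $\pi'\ne\tilde\pi$. For every $\epsilon>0$ there is an effective $c_1=c_1(n,n',F,\epsilon)>0$ such that
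\[
|L(\xi+it,\pi\times\pi')|\ge c_1\cM^{-1-\epsilon}\qquad\text{for}\qquad1-c_1\cM^{-1-\epsilon}\le\xi\le1.
\]
In particular $L(s,\pi\times\pi')$ has no zero, real or complex, in this region.
\end{cor}

\begin{proof}
Theorem \ref{main} gives the lower bound $\gg\cM^{-1-\epsilon/2}$ at $\xi=1$. If $c_1$ is small, (\ref{Li}) shows that the derivative is $O(\cM^{\epsilon/2})$ along the segment. The function then varies by $O(c_1\cM^{-1-\epsilon/2})$, which is at most half of its modulus at $\xi=1$.
\end{proof}

\begin{ex}
Take $\pi'$ to be the trivial character and $n\ge2$. We obtain the effective bound $|L(1,\pi)|\gg\cC(\pi)^{-\frac45(n+1)-\epsilon}$, and the same lower bound for the distance from $1$ of any real zero of $L(s,\pi)$. The effective exponent supplied by (\ref{old}) is $2n$.
\end{ex}

\begin{rmk}\label{limits}
The argument has two limitations. It needs $\ell\ge2$, so it gives nothing new for the residue of $L(s,\pi\times\tilde\pi)$, on which the effective multiplicity one theorem of [Br] rests. Also, the exponents in (\ref{H}) leave no room to spare. The sums we cannot control lie between $Y^2$ and $Y^{3-\epsilon}$, or beyond $Y^4$, and the reflection $k\mapsto Y^{6-\epsilon}/k$ only just carries this set into its complement. To replace $2/5$ by a smaller constant independent of $d$, it seems that one needs new information about the intermediate range.
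\end{rmk}

\begin{center}{\sc References}\end{center}
\small\parindent0pt\parskip4pt

[Br] F. Brumley. Effective multiplicity one on ${\rm GL}_N$ and narrow zero-free regions for Rankin-Selberg $L$-functions. {\it Amer. J. Math.} {\bf128} (2006), 1455--1474. arXiv:math/0306052.

[B-H] C.J. Bushnell and G. Henniart. An upper bound on conductors for pairs. {\it J. Number Theory} {\bf65} (1997), 183--196.

[C-I1] J.B. Conrey and H. Iwaniec. Spacing of zeros of Hecke $L$-functions and the class number problem. {\it Acta Arith.} {\bf103} (2002), 259--312.

[C-I2] J.B. Conrey and H. Iwaniec. Critical zeros of lacunary $L$-functions. {\it Acta Arith.} {\bf195} (2020).

[Go] D. Goldfeld. The class number of quadratic fields and the conjectures of Birch and Swinnerton-Dyer. {\it Ann. Scuola Norm. Sup. Pisa} (4) {\bf3} (1976).

[H-T] G. Harcos and J. Thorner. A new zero-free region for Rankin-Selberg $L$-functions. arXiv:2303.16889.

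[Hu] P. Humphries. Standard zero-free regions for Rankin-Selberg $L$-functions via sieve theory. With an appendix by F. Brumley. {\it Math. Z.} {\bf292} (2019), 1105--1122.

[Iw] H. Iwaniec. Small eigenvalues of Laplacian for $\Gamma_0(N)$. {\it Acta Arith.} {\bf56} (1990), 65--82.

[I-K] H. Iwaniec and E. Kowalski. {\it Analytic Number Theory.} Amer. Math. Soc., 2004.

[J-PS-S] H. Jacquet, I.I. Piatetski-Shapiro and J.A. Shalika. Rankin-Selberg convolutions. {\it Amer. J. Math.} {\bf105} (1983), 367--464.

[La] E. Lapid. On the Harish-Chandra Schwartz space of $G(F)\backslash G(\mathbb A)$. With an appendix by F. Brumley. In {\it Automorphic Representations and $L$-functions}, Tata Inst. Fund. Res., 2013.

[Li] X. Li. Upper bounds on $L$-functions at the edge of the critical strip. {\it Int. Math. Res. Not.} (2010), 727--755.

[L-R-S] W. Luo, Z. Rudnick and P. Sarnak. On the generalized Ramanujan conjecture for ${\rm GL}(n)$. {\it Proc. Sympos. Pure Math.} {\bf66}, Part 2 (1999), 301--310.

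[M-W] C. M\oe glin and J.-L. Waldspurger. Le spectre r\'esiduel de ${\rm GL}(n)$. {\it Ann. Sci. \'Ecole Norm. Sup.} {\bf22} (1989), 605--674.

[Molt] G. Molteni. Upper and lower bounds at $s=1$ for certain Dirichlet series with Euler product. {\it Duke Math. J.} {\bf111} (2002), 133--158.

[Mo-We] H.L. Montgomery and P.J. Weinberger. Notes on small class numbers. {\it Acta Arith.} {\bf24} (1974), 529--542.

[M-S] W. M\"uller and B. Speh. Absolute convergence of the spectral side of the Arthur trace formula for ${\rm GL}_n$. {\it Geom. Funct. Anal.} {\bf14} (2004), 58--93.

[R-S] Z. Rudnick and P. Sarnak. Zeros of principal $L$-functions and random matrix theory. {\it Duke Math. J.} {\bf81} (1996), 269--322.

[Sh] F. Shahidi. On certain $L$-functions. {\it Amer. J. Math.} {\bf103} (1981), 297--355.

[Th] J. Thorner. Power sums and Siegel-type zero-free regions for $L$-functions. arXiv:2608.12257.

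[Ti] E.C. Titchmarsh. {\it The Theory of the Riemann Zeta-Function.} Second edition, Oxford, 1986.

[Zh] Q. Zhang. Lower bounds for Rankin-Selberg $L$-functions on the edge of the critical strip. arXiv:2211.05747.

\end{document}
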